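\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\epsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\CovSpec}{\operatorname{CovSpec}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{Short loops, Sunada pairs and the covering spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2009, de Smit, Gornet and Sutton found a group theoretic criterion for the
two quotients in Sunada's construction to have equal covering spectra, and they
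deduced that the Laplace spectrum does not determine the covering spectrum. We
give short proofs of both theorems. For the criterion, a single conformal factor
replaces their construction of metrics by gluing. For the second theorem we
bypass the criterion, and look at the two Fano plane coverings of one pair of
pants. This produces isospectral hyperbolic surfaces with different covering
spectra, which answers a later question of the same authors, and taking products
with a torus gives examples in every higher dimension.
\end{abstract}

\maketitle

\section{Introduction}

As $t$ grows, the loops of length less than $t$ in a closed Riemannian manifold
normally generate more and more of its fundamental group. Up to a factor of two,
the \emph{covering spectrum} of Sormani and Wei \cite{SW} lists the values of $t$
at which this subgroup grows. These values are lengths of closed geodesics. Such
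lengths are closely tied to the eigenvalues of the Laplacian, so one may ask
whether isospectral manifolds have the same covering spectrum.

De Smit, Gornet and Sutton \cite{DGS} showed that they need not. They proved a
counterpart for the covering spectrum of Sunada's theorem \cite{Sunada}, and then
found finite groups that meet Sunada's condition but fail theirs. This gave
examples in all dimensions $n\ge 3$. With the help of a computer they also found
examples among the flat $4$-tori of Conway and Sloane \cite{CS}. In a sequel
\cite{DGS2} they obtained surfaces, by tabulating the short cycles in two
Schreier graphs of the Fano plane and using the Gromov--Hausdorff continuity of
the covering spectrum. There they asked whether the covering spectrum is a
spectral invariant among Riemann surfaces, that is, in constant curvature $-1$.

The purpose of this paper is to reach the two main theorems of \cite{DGS} with
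less machinery. Both proofs start from a metric whose only short classes of loops
are the iterates of a few disjoint circles. On an arbitrary manifold such a metric
is given by one formula, and on a surface it is supplied by the collar theorem.
The second source of metrics answers the question about Riemann surfaces in the
negative. We know of no earlier answer.

\section{Statement of results and outline}\label{Sec:Results}

All manifolds are smooth, closed and connected, except that arbitrary covering
spaces are allowed in the following definition.

\begin{dfn}[{\cite[Sec.~3]{DGS}}]
Let $X$ be a Riemannian manifold. The \emph{covering radius} $r(Y/X)$ of a
covering $Y\to X$ is the supremum of the numbers $\delta$ such that $Y$ is trivial
over every open ball of radius $\delta$. The radii of the non-trivial coverings of
$X$ make up its \emph{covering spectrum} $\CovSpec(X)$.
\end{dfn}

Fix a free action of a finite group $G$ on a manifold $M$, and two subgroups
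$H,H'\subset G$.

\begin{thm}[Sunada \cite{Sunada}]\label{thm:Sunada}
If each conjugacy class of $G$ meets $H$ and $H'$ in equally many elements, then
$H\bs M$ and $H'\bs M$ are Laplace isospectral for every $G$-invariant metric on
$M$.
\end{thm}

The first result that we reprove is the criterion.

\begin{thm}[{\cite[Thm.~2.2]{DGS}}]\label{thm:criterion}
Consider the following conditions:
\begin{enumerate}
\item[(J)] whenever $S,T\subset G$ are unions of conjugacy classes,
\[
\langle H\cap S\rangle=\langle H\cap T\rangle
\iff
\langle H'\cap S\rangle=\langle H'\cap T\rangle;
\]
\item[(C)] $\CovSpec(H\bs M)=\CovSpec(H'\bs M)$ for every $G$-invariant metric on
$M$.
\end{enumerate}
If $M$ is simply connected, then {\rm (J)} implies {\rm (C)}. If $\dim M\ge3$,
then {\rm (C)} implies {\rm (J)}. Under both hypotheses the conditions are
therefore equivalent.
\end{thm}

The difficult part of the original proof is the construction of a metric
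\cite[Sec.~5]{DGS}. It uses the classification of vector bundles over the circle
to put flat models on tubes around given loops, and then glues these to an ambient
metric in two stages across five nested tubes. In Section~\ref{Sec:Metrics} we
instead rescale an arbitrary metric, so that the projection to the loops does not
increase lengths. Neither the bundles nor the flat models are needed. The theorem
follows in Section~\ref{Sec:Criterion}.

The second result contains \cite[Thm.~2.10]{DGS}, which is the case $n\ge 3$.

\begin{thm}\label{thm:distinct}
In every dimension $n\ge2$ there is a pair of Laplace isospectral manifolds whose
covering spectra differ. For $n=2$ they can be taken to be hyperbolic surfaces of
genus $15$.
\end{thm}

The proof, in Section~\ref{Sec:Examples}, can be read directly after the
elementary Lemma~\ref{lem:jump}. It needs neither Theorem~\ref{thm:criterion} nor
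a triple of groups that fails (J), and it involves no limit of spaces. It comes
down to asking whether a square $(\alpha\beta)^2$ is a product of shorter
elements. In one surface we write down the product, and in the other a
homomorphism to $\Z/2\Z$ rules it out.

No result of \cite{DGS} or \cite{DGS2} is assumed, but several ideas are borrowed.
Lemma~\ref{lem:jump} is known \cite{SW}, \cite[Prop.~2.6]{DGS}, and the choice of
loops in Section~\ref{Sec:Criterion} follows \cite[Sec.~6]{DGS}. Making curves
shortest by enlarging the metric away from them is a familiar device; see
Neumann-Coto \cite{NC} and Makover, Parlier and Sutton \cite{MPS}. The local
factor $\lambda$ of Section~\ref{Sec:Metrics} is the one-dimensional case of a
factor used by Zhang \cite[Sec.~3]{Zhang} to calibrate submanifolds. The points
and lines of the Fano plane are a classical source of Sunada pairs
\cite[Ch.~11]{Buser}, and their first use for the covering spectrum of surfaces is
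in \cite{DGS2}, with a different monodromy.

\section{The covering spectrum and short loops}\label{Sec:Loops}

Let $X$ be a Riemannian manifold. For $\gamma\in\pi_1(X)$ let $m(\gamma)$ be the
length of a shortest loop freely homotopic to $\gamma$. The function $m$ is
invariant under conjugation and inversion, so the groups
\[
\Fil^tX=\langle\gamma\in\pi_1(X): m(\gamma)<t\rangle\qquad(t>0)
\]
form an increasing family of normal subgroups. If $X\to N$ is a Riemannian
covering, then free homotopies lift, so the function $m$ on
$\pi_1(X)\subset\pi_1(N)$ is the restriction of the one on $\pi_1(N)$.

\begin{lem}\label{lem:jump}
The covering spectrum of $X$ consists of the numbers $\delta>0$ such that
$\Fil^{2\delta}X\ne\Fil^tX$ for all $t>2\delta$.
\end{lem}

\begin{proof}
Given a covering $Y\to X$, let $K\subset\pi_1(X)$ be the normal subgroup of
classes all of whose lifts are closed. We claim that $Y$ is trivial over all
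$\delta$-balls if and only if $\Fil^{2\delta}X\subset K$. The condition is
necessary because a loop shorter than $2\delta$ lies in a $\delta$-ball. Suppose
that it holds, and let $y\in Y$ lie over $x$. For $z\in B(x,\delta)$, join $x$ to
$z$ by a path shorter than $\delta$, lift it from $y$, and call the endpoint
$s_y(z)$. Two such paths form a loop shorter than $2\delta$, so $s_y$ is well
defined. It is continuous, since a path to $z$ can be prolonged to all nearby
points. By unique path lifting, the sections $s_y$ trivialize $Y$ over the ball.

For non-trivial $Y$ the claim gives
$2r(Y/X)=\inf\{m(\gamma):\gamma\notin K\}$, which is positive because very short
loops are contractible. For $\delta=r(Y/X)$ the group $K$ thus contains
$\Fil^{2\delta}X$ and no $\Fil^tX$ with $t>2\delta$. Conversely, if $\delta$ is as
in the statement, then the regular covering with $K=\Fil^{2\delta}X$ has radius
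$\delta$.
\end{proof}

The claim also identifies $\Fil^{2\delta}X$ with the fundamental group of the
$\delta$-cover of \cite{SW}, so the original definition of Sormani and Wei gives
the same set.

\section{Choosing the short loops by a conformal change}\label{Sec:Metrics}

\begin{lem}\label{lem:metric}
Let $\sigma_1,\dots,\sigma_r$ be disjoint smoothly embedded circles in a
Riemannian manifold $(N,g_0)$, and let $\ell_1,\dots,\ell_r$ and $B$ be positive
numbers. There is a metric $g=u^2g_0$ in which $\sigma_i$ has length $\ell_i$ and
\begin{enumerate}
\item[$(*)$] every non-contractible loop of length $L<B$ is freely homotopic to an
iterate $\sigma_i^k$ with $|k|\ell_i\le L$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be the union of the circles, with a metric $ds^2$ that gives $\sigma_i$
length $\ell_i$. Write $U_\eps$ for the open $\eps$-neighborhood of $C$ in
$(N,g_0)$. Take $\eps$ below the injectivity radius of $g_0$, and so small that
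$U_{3\eps}$ is a tubular neighborhood. The nearest point projection
$\rho\colon(U_{2\eps},g_0)\to(C,ds^2)$ is a submersion onto a one-dimensional
manifold, so $\lambda=\|d\rho\|$ is smooth and positive. It is bounded, as it
extends to $U_{3\eps}$. Choose a smooth function $\chi\colon N\to[0,1]$ that is
$1$ on $C$ and $0$ off $U_\eps$, and put
\[
u=\chi\lambda+(1-\chi)A,\qquad\text{where }A=\max(\sup\lambda,\,B/\eps).
\]
Along $C$ we have $u=\lambda$, and $d\rho$ is the orthogonal projection onto the
tangent line of $C$. Hence $g$ restricts to $ds^2$, and $\sigma_i$ has length
$\ell_i$.

Suppose that a non-contractible loop passes through a point $x\notin U_{2\eps}$.
The $g_0$-ball $B(x,\eps)$ is contractible, so the loop must leave it. Since $u=A$
on this ball, the loop has $g$-length at least $A\eps\ge B$.

A non-contractible loop of length $L<B$ therefore lies in $U_{2\eps}$, and it is
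freely homotopic to its image under $\rho$. That image has length at most $L$,
because $u\ge\lambda$. It winds $k$ times around some $\sigma_i$, and so
$|k|\ell_i\le L$.
\end{proof}

If $\dim N\ge3$, then by general position any finite list of free homotopy classes
is represented by disjoint embedded circles. The list may contain repetitions and
the trivial class. Although we will not need it, the lemma thus yields the full
prescription theorem \cite[Thm.~5.1]{DGS}, now within any conformal class.

\begin{cor}
Let $\dim N\ge3$, and let $\ell$ be a positive function on a finite set
$S\subset\pi_1(N)-\{1\}$. For $\gamma\ne1$ put
\[
\bar\ell(\gamma)=\inf\{|k|\ell(s): s\in S,\ k\in\Z,\ \gamma
\text{ is conjugate to }s^k\}\in(0,\infty],
\]
and assume that $\bar\ell=\ell$ on $S$. For each $B>0$, every conformal class
contains a metric with $m=\ell$ on $S$ and $\min(m,B)=\min(\bar\ell,B)$ on
$\pi_1(N)-\{1\}$.
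\end{cor}

\begin{proof}
We may assume that $B>\max\ell$. Apply the lemma to circles representing the
elements of $S$. Their iterates show that $m\le\bar\ell$, and $(*)$ shows that
$\bar\ell\le m$ wherever $m<B$.
\end{proof}

\section{The criterion for equal covering spectra}\label{Sec:Criterion}

Put $N=G\bs M$, so that $G$-invariant metrics on $M$ are the same as metrics on
$N$. The covering $M\to N$ gives a surjection $\phi\colon\pi_1(N)\to G$ with
kernel $\pi_1(M)$, and $\pi_1(H\bs M)=\phi^{-1}(H)$. Given a metric on $N$, let
\[
S_t=\{\phi(\gamma): m(\gamma)<t\},
\]
which is a union of conjugacy classes. By definition, $\phi$ maps $\Fil^t(H\bs M)$
onto $\langle H\cap S_t\rangle$. If $\ker\phi$ is generated by elements with
$m<t$, then it is contained in $\Fil^t(H\bs M)$, and so
\begin{equation}\label{eq:fil}
\Fil^t(H\bs M)=\phi^{-1}\langle H\cap S_t\rangle .
\end{equation}
The same holds for $H'$. Both implications follow from this formula.

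\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If $M$ is simply connected, then \eqref{eq:fil} holds for all $t>0$. Condition
(J), applied to $S_{2\delta}$ and $S_t$, then gives (C) by Lemma~\ref{lem:jump}.

Now let $\dim M\ge3$ and assume (C). The groups $\langle H\cap S\rangle$ and
$\langle H\cap T\rangle$ coincide exactly when both equal
$\langle H\cap(S\cup T)\rangle$, so it suffices to prove (J) for $S\subset T$. As
$M$ is closed, $\ker\phi$ has a finite generating set. Apply
Lemma~\ref{lem:metric} with $B=4$ to the following disjoint circles in $N$: one of
length $2$ for each of these generators, one of length $2$ for a $\phi$-preimage
of each element of $S$, and one of length $3$ for a $\phi$-preimage of each
element of $T$. Then \eqref{eq:fil} holds for $t>2$. An iterate with $|k|\ge2$ has
length at least $4$, so $(*)$ gives
\[
S_3=\{1\}\cup S\cup S^{-1},\qquad
S_t=\{1\}\cup T\cup T^{-1}\quad(3<t\le4).
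\]
By \eqref{eq:fil} and Lemma~\ref{lem:jump},
\[
\tfrac32\in\CovSpec(H\bs M)\iff\langle H\cap S\rangle\ne\langle H\cap T\rangle,
\]
and likewise for $H'$. The two covering spectra are equal, so (J) follows.
\end{proof}

\begin{rem}
To deduce (J), it was enough to assume (C) for the invariant metrics conformal to
a given one. Whether (C) implies (J) for all surfaces is left open in \cite{DGS},
and we do not settle it.
\end{rem}

\section{Isospectral manifolds from a pair of pants}\label{Sec:Examples}

We use two textbook facts about an orientable surface of genus at least $2$.
First, any system of disjoint, essential, pairwise non-isotopic simple closed
curves extends to a pants decomposition, and there is a hyperbolic metric in which
the curves of the decomposition are geodesics of any prescribed lengths
\cite[Ch.~3]{Buser}. Second, in a hyperbolic metric the primitive closed geodesics
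of length less than $1$ are simple and pairwise disjoint
\cite[Secs.~4.1--4.2]{Buser}. A pants decomposition is a maximal system, so if all
its curves are geodesics shorter than $1$, then no other primitive closed geodesic
is shorter than $1$.

\begin{proof}[Proof of Theorem \ref{thm:distinct}]
\emph{The group.} Let $\Omega$ be the set of the seven non-zero vectors of
$\F_2^3$, and $\Omega'$ the set of the seven non-zero linear forms. Let
$G\subset\GL_3(\F_2)$ be generated by the commuting involutions
\[
a(x,y,z)=(x+z,y,z),\qquad b(x,y,z)=(x,y+z,z)
\]
and any element $c$ of order $7$, which exists since $\#\GL_3(\F_2)=168$. Because
of $c$, the group $G$ is transitive on both sets. Let $H$ be the stabilizer of
$p=(0,0,1)$, and $H'$ that of some $p'\in\Omega'$. Each $h\in G$ has equally many
fixed points in $\Omega$ and in $\Omega'$, since $h-1$ and its transpose have the
same rank. If $[h]$ is the conjugacy class of $h$, then these numbers are
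$7\,\#(H\cap[h])/\#[h]$ and $7\,\#(H'\cap[h])/\#[h]$. So Sunada's condition holds.

\smallskip
\emph{The surfaces.} Let $D$ be a disc with three holes. Its fundamental group is
free on generators $\alpha,\beta,\eta$ such that $\alpha$, $\beta$ and
$\alpha\beta$ are represented by disjoint simple closed curves, which surround the
first hole, the second hole, and both of these. The double $N$ of $D$ has genus
$3$, and folding it onto $D$ retracts $\Gamma=\pi_1(N)$ onto $\pi_1(D)$. In
particular, the three curves are essential and pairwise non-isotopic in $N$.
Follow the retraction by $(\alpha,\beta,\eta)\mapsto(a,b,c)$ to get a surjection
$\Gamma\to G$, and let $M\to N$ be the covering that belongs to its kernel. Then
$X=H\bs M$ and $X'=H'\bs M$ are sevenfold covers of $N$, so they have genus $15$.
Their fundamental groups are the stabilizers $\Gamma_p$ and $\Gamma_{p'}$.

Extend the three curves to a pants decomposition. Give $N$ a hyperbolic metric in
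which they have lengths $0.3$, $0.3$ and $0.4$, and the other curves have length
$0.9$. By Theorem~\ref{thm:Sunada}, the hyperbolic surfaces $X$ and $X'$ are
isospectral. Up to conjugation and inversion, the non-trivial elements of $\Gamma$
with $m<0.9$ are the following:
\[
\begin{array}{c|cccccc}
\gamma&\alpha&\beta&\alpha\beta&\alpha^2&\beta^2&(\alpha\beta)^2\\ \hline
m(\gamma)&0.3&0.3&0.4&0.6&0.6&0.8
\end{array}
\]

\smallskip
\emph{The number $0.4$ is not in $\CovSpec(X')$.} The elements $a$, $b$ and $ab$
change a form $q=q_1x+q_2y+q_3z$ by $q_1z$, $q_2z$ and $(q_1+q_2)z$. One of these
is zero, so $q$ is fixed by $\alpha$, by $\beta$ or by $\alpha\beta$. In these
three cases, write $(\alpha\beta)^2$ as
\[
\alpha\cdot(\beta\alpha\beta^{-1})\cdot\beta^2,\qquad
(\alpha\beta\alpha^{-1})\cdot\alpha^2\cdot\beta,\qquad
(\alpha\beta)\cdot(\alpha\beta),
\]
respectively. Each factor has $m\le0.6$, and it fixes $q$ because $a$ and $b$ are
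commuting involutions. Given $\xi\in\Gamma$, take $q=\xi^{-1}p'$ and conjugate by
$\xi$ to see that $\xi(\alpha\beta)^2\xi^{-1}\in\Fil^{0.8}X'$. By the table,
$\Fil^{0.9}X'=\Fil^{0.8}X'$, and Lemma~\ref{lem:jump} applies.

\smallskip
\emph{The number $0.4$ is in $\CovSpec(X)$.} Let $\Gamma$ act on
$\Omega\times\F_2$ through the free group $\pi_1(D)$, by setting, for
$v=(x,y,z)$,
\[
\alpha(v,i)=(av,\,i+yz),\qquad\beta(v,i)=(bv,i),\qquad\eta(v,i)=(cv,i).
\]
This lifts the action on $\Omega$. Each of the first five elements of the table
has the property that, whenever it fixes $v\in\Omega$, it fixes both points above
$v$. Indeed, $\alpha^2$ and $\beta^2$ act trivially, while $\alpha$, $\beta$ and
$\alpha\beta$ fix $v$ only if $z=0$, and then they leave $i$ unchanged. The
property passes to conjugates and inverses. Hence $\Fil^{0.8}X$ fixes both points
above $p$.

On the other hand, $(\alpha\beta)^2\in\Gamma_p$ exchanges these two points: it
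applies $\alpha$ once with $yz=1$ and once with $yz=0$. So $(\alpha\beta)^2$ lies
in $\Fil^tX$ for every $t>0.8$, but not in $\Fil^{0.8}X$. By Lemma~\ref{lem:jump},
this settles the case $n=2$.

\smallskip
\emph{Higher dimensions.} Let $E$ be the flat torus $(\R/\Z)^{n-2}$.
Theorem~\ref{thm:Sunada}, applied to $M\times E$, shows that $X\times E$ and
$X'\times E$ are isospectral. Loops in $E$ shorter than $1$ are contractible, so
$\Fil^t(X\times E)=\Fil^tX\times\{1\}$ for $t\le1$, and likewise for $X'$. Thus
$0.4$ again lies in exactly one of the two covering spectra.
\end{proof}

\begin{rem}
Hyperbolic geometry is needed only to make the curvature constant.
Lemma~\ref{lem:metric}, applied to the three curves with $B=0.9$, produces the
same table in any conformal class on $N$, and the rest of the proof is unchanged.
\end{rem}

\end{document}
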